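\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\begin{document}

\title{Thermal fluctuations of the non-rotating BTZ black hole below the Hawking--Page radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how small a non-rotating BTZ black hole can be before its entropy, and
the corrections due to thermal fluctuations, cease to be universal. Existing general derivations
stop at the Hawking--Page radius $r_+=l$. We consider dual theories of large central charge whose
light states grow no faster than $e^{2\pi\gamma\Delta}$, with $\gamma<1$. From positivity and
invariance under inversion of the temperature, we prove that the area law and its corrections to all
orders hold for $r_+/l>\max(\gamma,r_*)$, where $r_*=\frac{2}{\pi}\ln(1+\sqrt2)\approx0.5611$. This
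critical radius is optimal under these assumptions. For $\gamma\le r_*$ we also find the optimal
upper bound on the entropy of smaller black holes. Above the critical radius, we obtain the
equations of state with exponentially small error and show that the specific heat is positive.
\end{abstract}
\maketitle

\section{Overview and motivations}

The area theorem of general relativity led Bekenstein to assign to a black hole an entropy
proportional to its horizon area \cite{bek}, and Hawking radiation fixed the coefficient
\cite{haw}. For the BTZ black hole \cite{btz}, this entropy can be compared with a count of states.
Gravity with AdS radius $l$ has a conformal symmetry of central charge $c=3l/2G_3$ \cite{bh}, and
the Cardy formula of conformal field theory (CFT) reproduces the area law \cite{cardy,strom}.

Thermal fluctuations add a logarithmic term to the area law. It has been obtained from the Cardy
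formula \cite{carlip}, from the Rademacher expansion \cite{bs} and from general thermodynamics
\cite{das}. Higher orders were computed for a smooth density of states in Ref.~\cite{loran}.
Nadeem-ul-islam, Ganai and Upadhyay \cite{source} applied the corrected entropy
$S=S_0-\alpha\ln(S_0T_H^2)$, with a free parameter $\alpha$, to small non-rotating BTZ black holes.
They derived the equations of state and found a negative specific heat at small radius. Their
starting formula comes from a steepest descent evaluation in which the black hole is taken to
dominate the partition function. For $r_+<l$, however, thermal AdS dominates \cite{hp}, so the
formula needs a separate justification there.

General results on the actual spectrum stop at this radius. Hartman, Keller and Stoica (HKS)
\cite{hks} proved the area law for $r_+>l$, that is, for dimensions $\Delta>c/6$, when the light
states grow no faster than $e^{2\pi\Delta}$. For $c/12<\Delta<c/6$ they obtained only the bound
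$S\lesssim2\pi\Delta$, which symmetric orbifolds saturate. Mukhametzhanov and Zhiboedov \cite{mz}
proved the logarithmic correction, with an $O(1)$ error, again for $\Delta>c/6$. Collier, Kravchuk,
Lin and Yin \cite{ckly} asked whether a sufficiently large gap makes the entropy of smaller black
holes universal. Recently, Chang, Liu and Ma \cite{clm} constructed particular modular invariant
spectra that match the BTZ entropy to all orders at every $r_+>0$. They also constructed spectra
with a large gap that exceed it exponentially on an interval, and left open how this excess gives
way to BTZ behavior.

Here we treat all spectra whose light states grow no faster than $e^{2\pi\gamma\Delta}$, for some
$\gamma<1$. We show that there is a critical horizon radius $r_0l$, where
\begin{equation}\label{r0}
 r_0=\max(\gamma,r_*),\qquad r_*=\frac2\pi\ln(1+\sqrt2)\approx0.5611 .
\end{equation}
Above it, the light states determine the black hole partition function and the smoothed density of
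states up to exponentially small errors, see Eqs.~(\ref{main}) and (\ref{dens}). This fixes
$\alpha=\frac12$, the constant term and all higher corrections. For $\gamma\le r_*$, which includes
pure gravity, the result covers $\Delta>0.1096\,c$, or about $68\%$ of the range left undetermined
by HKS. In the remaining range we derive the optimal upper bound on the entropy. At the black hole
threshold it is approximately $0.389\,c$, compared with $\pi c/6\approx0.524\,c$ in
Ref.~\cite{hks}. We then construct solutions of our assumptions that violate the area law at any
given radius below $r_0l$. Finally, we compute the equations of state and the specific heat.

The method treats modular invariance as a Fourier summation formula, as Hartman, Maz\'a\v{c} and
Rastelli did \cite{hmr}. The test functions are built from an explicit subharmonic function by
H\"ormander's theorem \cite{hor}. For the examples we use a maximum principle in a strip to show
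that a Fourier eigenfunction has little mass near the origin. We recall this idea from work on
sphere packing bounds \cite{oai}.

The plan of the paper is as follows. Section II states the assumptions and proves an upper bound on
the entropy. Section III turns this bound into an asymptotic formula with all its corrections.
Section IV shows that the critical radius is optimal. The equations of state are derived in section
V and stability is examined in section VI. The last section discusses the results and their limits.

\section{Upper bound on entropy of non-rotating BTZ black hole}

\subsection{Partition function}

The non-rotating BTZ black hole of mass $M$ has the metric
\begin{equation}
 ds^2=-\Big(\frac{R^2}{l^2}-8G_3M\Big)d\tau^2+\Big(\frac{R^2}{l^2}-8G_3M\Big)^{-1}dR^2+R^2d\phi^2 .
\end{equation}
Its horizon radius, temperature and entropy are $r_+=l\sqrt{8G_3M}$, $T_H=r_+/2\pi l^2$ and
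$S_0=\pi r_+/2G_3$. We use the dimensionless variables
\begin{equation}
 r=\frac{r_+}{l},\qquad N=\frac{\pi c}{3},\qquad E=Ml=\Delta-\frac c{12}=\frac{c\,r^2}{12},\qquad
 t=\frac1{2\pi lT}.
\end{equation}
Then $S_0=Nr$, and $T=T_H$ corresponds to $t=1/r$.

We consider a sequence of spectra with $c\to\infty$. Each is a positive measure $\rho$ on
$E\ge-c/12$, with unit mass at the vacuum $E=-c/12$, such that
\begin{equation}\label{mod}
 Z(t)=\int e^{-2\pi tE}d\rho(E)<\infty,\qquad Z(t)=Z(1/t)\qquad(t>0).
\end{equation}
Every compact unitary modular invariant CFT gives such a measure. As in Refs.~\cite{source,mz}, the
angular potential is zero, and all spins and descendants are counted. We write $\mathcal N(r)$ for
the number of states with $E\le cr^2/12$.

Fix $\epsilon>0$. We call a state light if $E\le\epsilon$ and heavy otherwise, and split
$Z=Z_L+Z_H$ accordingly. Our sparseness assumption is that, for a fixed $0\le\gamma<1$,
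\begin{equation}\label{sparse}
 \ln Y(\gamma)=o(N),\qquad\text{where}\quad
 Y(t)=e^{-Nt/2}Z_L(t)=\int_{E\le\epsilon}e^{-2\pi t\Delta}d\rho .
\end{equation}
The HKS condition corresponds to $\gamma=1$. In what follows $N$ is large, and $C,\kappa,\delta$
are positive constants independent of $N$ that may change from line to line.

We begin with the estimate of HKS. For $t>1$, Eq.~(\ref{mod}) gives
\[
 \big(1-e^{-2\pi\epsilon(t-1/t)}\big)Z_H(1/t)\le Z_H(1/t)-Z_H(t)\le Z_L(t)\le e^{Nt/2}Y(\gamma).
\]
Since $Z_H(1)\le Z_H(1/t)$ and $t>1$ is arbitrary,
\begin{equation}\label{z1}
 Z(1)\le e^{N/2+o(N)} .
\end{equation}

\subsection{A sum rule}

Let $\theta(t)=\sum_{n\in\mathbb Z}e^{-\pi n^2t}$, so that $\theta(1/t)=\sqrt t\,\theta(t)$. To each
state we attach the points
\[
 x(E,n)=\sqrt{(4\pi E+2\pi n^2)/N}\ \in\ [0,\infty)\cup i[0,1],\qquad n\in\mathbb Z .
\]
For $E>0$, the point $x(E,0)$ is the horizon radius $r$. Define a positive measure by
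$\int h\,d\mu=\int\sum_nh(x(E,n))\,d\rho(E)$, and let $\mu_L$ and $\mu_H$ be its parts coming from
light and heavy states. We normalize the Fourier transform as
\[
 \hat h(\xi)=\sqrt{N/2\pi}\int_{\mathbb R}h(x)e^{-iNx\xi}dx .
\]
The Gaussian $g_t(x)=e^{-Ntx^2/2}$ satisfies $\hat g_t=t^{-1/2}g_{1/t}$, and hence
\begin{equation}\label{gauss}
 \int g_t\,d\mu=\theta(t)Z(t),\qquad\int\hat g_t\,d\mu=\theta(t)Z(1/t).
\end{equation}
The same relations hold for the light and heavy parts separately. Taking $t=1/X$ and using
$Z(X)\le e^{N(X-1)/2}Z(1)$, we find, uniformly in $X\ge1$,
\begin{equation}\label{tail}
 \mu([0,X])\le e^{NX/2}\theta(1/X)Z(X)\le\sqrt X\,e^{NX+o(N)} .
\end{equation}

Write $z=x+iy$. At fixed $N$, we call an even function $h$ admissible if, for some $b>1$, it is
holomorphic near the strip $|y|\le b$, is $O(e^{-|x|})$ there, and is $O(e^{-Nb|x|})$ on the real
axis. A shift of contour then gives $\hat h(\xi)=O(e^{-Nb|\xi|})$. Every admissible $h$ obeys
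\begin{equation}\label{sum}
 \int h\,d\mu=\int\hat h\,d\mu .
\end{equation}
Indeed, this holds for $g_t$ by (\ref{gauss}), and for $x^{2j}g_t$ by differentiation in $t$. It
therefore holds for $g_t(x)\cos(Nux)$, because both sides are entire in $u$ and have the same Taylor
coefficients. For real $u$, the integrals of the absolute values on both sides are $O(e^{Nb'|u|})$
for every $b'>1$, by (\ref{tail}). We may thus integrate against $\hat h(u)\,du$, which gives
(\ref{sum}) for $g_th$. The admissibility bounds on $g_th$ are uniform for $0<t\le1$, so dominated
convergence as $t\to0$ gives (\ref{sum}).

Two estimates will control the terms of the sum rule. For the light states, let $\|h\|_L$ be the
smallest $A$ such that
\[
 |h(iy)|\le Ae^{-N\gamma(1-y^2)/2}\quad(0\le y\le1),\qquad
 |h(x)|\le Ae^{-N\gamma/2-|x|}\quad(x\in\mathbb R).
\]
Consider a light state. The point $x(E,n)=iy$ is imaginary for $O(\sqrt N)$ values of $n$, and for
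these $N(1-y^2)/2\ge2\pi\Delta$. For the other values we use $N/2\ge2\pi(\Delta-\epsilon)$ and
$\sum_ne^{-|x(E,n)|}=O(\sqrt N)$. This gives
\begin{equation}\label{light}
 \int|h|\,d\mu_L\le C\sqrt N\,Y(\gamma)\|h\|_L=e^{o(N)}\|h\|_L .
\end{equation}
For the heavy states, we introduce the growth rate
\[
 I(x)=\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\ln\mu_H([x-\eta,x+\eta]),\qquad x\ge0 .
\]
By (\ref{tail}), $I(x)\le x$ for $x\ge1$. Let $J\subset[0,\infty)$ be closed, and let $f$ be
continuous with $f(x)\ge bx-C$ for some $b>1$. Using (\ref{tail}) at large $x$, and a finite cover by
small intervals elsewhere, we get
\begin{equation}\label{heavy}
 \limsup_{N\to\infty}\frac1N\ln\int_J(1+x)^3e^{-Nf}d\mu_H\le\sup_J\,(I-f).
\end{equation}

\subsection{The entropy profile}

Let $\Omega$ be the strip $|y|<1$ with the two real half-lines $|x|\ge r_*$ removed. Since
$\sinh(\pi r_*/2)=1$, the principal branch
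\begin{equation}
 p(z)=\frac2\pi\arcsin\Big(\sinh\frac{\pi z}2\Big)
\end{equation}
is holomorphic in $\Omega$. On the imaginary axis $p(iy)=iq(y)$, where
\[
 q(y)=\frac2\pi\arcsinh\Big(\sin\frac{\pi y}2\Big),\qquad
 q'(y)=\frac{\cos(\pi y/2)}{\sqrt{1+\sin^2(\pi y/2)}} .
\]
The function $q:[0,1]\to[0,r_*]$ is increasing and strictly concave, with $q'(0)=1$. Its inverse is
$p$ itself. We define
\begin{equation}\label{sdef}
 \psi(z)=\int_0^1q(y)\,dy+\int_0^zp(z')\,dz',\qquad s(z)=\re\psi(z).
\end{equation}
The classical integral $\int_0^{\pi/2}\arcsinh(\sin u)\,du=K$, where $K\approx0.91597$ is Catalan's
constant, gives $s(0)=4K/\pi^2$.

The function $s$ is even in $x$ and in $y$, and extends continuously to the closed strip. It obeys
$|\partial_xs|\le1$ and $|\partial_ys|\le C(1+|x|)$. We need three further properties.

First, $s(iy)=\int_{|y|}^1q$, and $\partial_xs=\re p$ vanishes on $|y|=1$. Hence $s=0$ on these
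lines. On the real axis,
\begin{equation}\label{leg}
 s(x)=\max_{0\le y\le1}\big[\,|x|y+s(iy)\big].
\end{equation}
For $0\le x\le r_*$ the maximum is at $y=p(x)$, so both sides have derivative $p(x)$, and they agree
at $x=0$. In particular $s(r_*)=r_*$. On the cut $\re p=1$, so both sides equal $x$ for $x\ge r_*$.
On $[0,r_*)$ the difference $s(x)-x$ is positive and decreasing.

Second, $-s$ is subharmonic in $|y|<1$. It is harmonic in $\Omega$, and its Laplacian on the cuts
has the density $2\im p(x+i0)\ge0$.

Third, fix $b<1$ and let $|y|\le b$. Then $\re p$ is positive for $x>0$, has slope $q'(y)>0$ at
$x=0$, and tends uniformly to $1-|y|$ as $x\to\infty$. Therefore
\begin{equation}\label{decay}
 s(x+iy)\ge s(iy)+\kappa\,d(x),\qquad d(x)=\min(x^2,|x|),\qquad|y|\le b .
\end{equation}

We also use rescaled profiles. For $k>1$, put
\[
 \psi_k(z)=k^2[\psi(z/k)-s(i/k)],\qquad s_k=\re\psi_k,\qquad x_k=k\,q(1/k)<kr_* .
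\]
By concavity of $q$, the number $x_k$ increases from $r_*$ to $1$ as $k$ runs from $1$ to $\infty$.
The same concavity and Eq.~(\ref{leg}) give
\begin{align}
 s_k(iy)&=\int_y^1k\,q(u/k)\,du\ \ge\ \tfrac12x_k(1-y^2)\qquad(0\le y\le1),\label{k1}\\
 s_k(x)&=\max_{0\le y\le k}\big[\,|x|y+s_k(iy)\big]\ \ge\ |x|,\qquad s_k(x_k)=x_k,\label{k2}\\
 s_k'(x)&\ge x\quad(0\le x\le kr_*),\qquad s_k''(0)=1,\qquad
 s_k''(x_k)=\frac1{q'(1/k)}>\frac1{x_k}.\label{k3}
\end{align}

\subsection{Test functions}

We use the following case of H\"ormander's theorem (Ref.~\cite{hor}, Theorem 4.4.2). If $\Phi$ is
subharmonic on an open subset of $\mathbb C$ and $\int|v|^2e^{-\Phi}<\infty$, then $\bar\partial u=v$
has a solution with $\int|u|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|v|^2e^{-\Phi}$.

Let $\varphi$ be subharmonic on a strip $|y|<B$, with $|\nabla\varphi|\le C(1+|x|)$. Let
$0\le\chi\le1$ be a smooth cutoff whose support in the strip is bounded, and let $\Psi$ be
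holomorphic near that support. Suppose that all three are even and that
\begin{equation}\label{cond}
 \re\Psi\le\varphi-2\delta\quad\text{on the support of }\nabla\chi .
\end{equation}
We apply the theorem with $\Phi=2N\varphi$ and $v=e^{N\Psi}\bar\partial\chi$, for which
$\int|v|^2e^{-\Phi}\le Ce^{-4N\delta}$. On the disc of radius $\varrho=1/[N(1+|x|)]$ about $z$, the
function $N\varphi$ varies by $O(1)$. The Cauchy--Pompeiu formula on this disc gives
$|u(z)|\le C(\varrho^{-1}\|u\|_{L^2}+\varrho\sup|v|)$. Hence the even part $h$ of
$\chi e^{N\Psi}-u$ is holomorphic and satisfies
\begin{equation}\label{approx}
 \big|h-\chi e^{N\Psi}\big|\le C(1+|x|)^3e^{N(\varphi-\delta)}
\end{equation}
on each closed substrip. The constant depends on $\Psi$ only through $\delta$.

\subsection{The bound}

Suppose that $I(x)\le x$ is known for all $x\ge a$, where $a>0$. Let $k>1$ satisfy $kr_*>a$ and
$x_k\ge\gamma$. We shall show that
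\begin{equation}\label{step}
 I(x)\le s_k(x)\quad\text{for all }x\ge0 .
\end{equation}
By (\ref{k2}), only $x<a$ needs an argument. The idea is to stretch the profile slightly, so that
the test function exceeds its Fourier transform on the heavy states.

Choose $\lambda<1$ so close to $1$ that $\lambda k>1$, $a/\lambda<kr_*$ and
$s_k'(a/\lambda)<\lambda k$. Then choose a small $\eta>0$. On $|y|<k/\lambda$ we take
\[
 \Psi(z)=-\psi_k(\lambda z),\qquad\varphi(z)=-s_k(\lambda z)+\eta\max(|x|-a,0).
\]
The cutoff $\chi$ depends only on $x$, equals $1$ near $[-a,a]$, and is supported in $|x|<kr_*$.
Condition (\ref{cond}) holds, so we obtain $h$ as in (\ref{approx}). After averaging with
$\overline{h(\bar z)}$, both $h$ and $\hat h$ are real on the real axis. For small $\eta$,
Eqs.~(\ref{approx}) and (\ref{decay}) give
\begin{align}
 h(x)&=e^{-Ns_k(\lambda x)}\big(1+O(e^{-N\delta})\big)&&(|x|\le a),\label{h1}\\
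 |h(x+iy)|&\le C(1+|x|)^3e^{-N[s_k(i\lambda y)+\kappa d(x)]}&&(|y|\le k).\label{h2}
\end{align}
Shifting the contour in the Fourier integral, we find for real $\xi$
\begin{equation}\label{h3}
 |\hat h(\xi)|\le Ce^{-N[y|\xi|+s_k(i\lambda y)]}\qquad(0\le y\le k).
\end{equation}
Next, we bound $s_k(\lambda x)$ from below by using the value $(y+2\eta)/\lambda$ in the maximum
(\ref{k2}). With $\omega=k[(1+2\eta)/\lambda-1]$, this gives for real $x$
\begin{equation}\label{h4}
 |h(x)|\le C(1+|x|)^3e^{-N[(y+\eta)|x|+s_k(iy)-\omega]}\qquad(0\le y\le1).
\end{equation}
In particular, $h$ is admissible.

Equations (\ref{h2}) and (\ref{k1}) give $\|h\|_L\le C$. Equation (\ref{h4}), together with
(\ref{h3}) at $y=1/N$, gives $\|\hat h\|_L\le Ce^{N\omega}$. On $x\ge a$ we use (\ref{h4}) at $y=1$,
(\ref{h3}) at $y=1/\lambda$, and the known bound $I(x)\le x$. By (\ref{light}) and (\ref{heavy}), the
sum rule becomes
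\begin{equation}\label{rest}
 \int_{x<a}(h-\hat h)\,d\mu_H\le e^{N\omega+o(N)} .
\end{equation}

We now bound the left side from below. For $0\le x\le a$, the choice $\lambda y=s_k'(x/\lambda)$ in
(\ref{h3}) gives $|\hat h(x)|\le Ce^{-Ns_k(x/\lambda)}$. By (\ref{k3}),
\[
 s_k(x/\lambda)-s_k(\lambda x)\ge\tfrac12(\lambda^{-2}-\lambda^2)x^2 .
\]
Thus there is a constant $A$ such that $|\hat h|\le h/2$ for $A/\sqrt N\le x\le a$. This covers every
point $x(E,n)<a$ of a state with $E\ge A^2/4\pi$.

For the states with $\epsilon<E<A^2/4\pi$, put $x=u/\sqrt N$. By (\ref{h1}), (\ref{h2}) and dominated
convergence,
\[
 e^{Ns_k(0)}h\to e^{-\lambda^2u^2/2},\qquad e^{Ns_k(0)}\hat h\to\lambda^{-1}e^{-u^2/2\lambda^2},
\]
locally uniformly in $u$. For $x\le a$, both functions are bounded by $Ce^{-\lambda^2u^2/2}$. Since
$u^2=4\pi E+2\pi n^2$, we obtain, uniformly in these energies,
\[
 e^{Ns_k(0)}\sum_{n:\,x(E,n)<a}(h-\hat h)(x(E,n))\ \longrightarrow\
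 \theta(\lambda^2)\big(e^{-2\pi\lambda^2E}-e^{-2\pi E/\lambda^2}\big).
\]
The limit has a positive lower bound because $E>\epsilon$, and the corresponding sum of $h$ alone is
bounded. Both kinds of state therefore contribute at least a fixed fraction of their sum of $h$. So
the left side of (\ref{rest}) is at least $\kappa\int_{x<a}h\,d\mu_H$. By (\ref{h1}), this means that
$I(x)\le s_k(\lambda x)+\omega$ for $x<a$. Letting $\eta\to0$ and then $\lambda\to1$ proves
(\ref{step}).

This step can be iterated. Let $a_0\le1$ be the infimum of those $a\ge r_0$ for which $I(x)\le x$ on
$[a,\infty)$. Suppose that $a_0>r_0$, and put $k_0=a_0/r_*>1$. Every $x$ with
$\max(\gamma,x_{k_0})<x<1$ equals $x_k$ for some $k>k_0$. We may apply (\ref{step}) with any
$a\in(a_0,kr_*)$, and find $I(x)\le s_k(x_k)=x$. But $\gamma<a_0$ and $x_{k_0}<k_0r_*=a_0$, which
contradicts the definition of $a_0$. Hence $a_0=r_0$. Since each $s_k$ is increasing on
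$[0,\infty)$, we conclude that
\begin{equation}\label{upper}
 I(x)\le s_k(x)\quad\text{whenever }x_k>r_0,\qquad I(x)\le\max(x,r_0).
\end{equation}

If $\gamma\le r_*$, we may let $k\to1$ to get $I\le s$. The light states number at most
$e^{N\gamma/2+o(N)}$, and $\gamma/2\le s(0)$. We have therefore proved the following bound.
\emph{Under (\ref{mod}) and (\ref{sparse}) with $\gamma\le r_*$, for every $0\le r\le r_*$,}
\begin{equation}\label{env}
 \ln\mathcal N(r)\le Ns(r)+o(N),\qquad
 s(r)=\frac{4K}{\pi^2}+\frac2\pi\int_0^r\arcsin\Big(\sinh\frac{\pi x}{2}\Big)dx .
\end{equation}

\section{Logarithmic and higher-order corrections to entropy}

\subsection{The black hole partition function}

Let $E_0=cr_0^2/12$, and let
\[
 Z_B(t)=\int_{E>E_0}e^{-2\pi tE}d\rho(E)
\]
be the partition function of the black holes above the critical radius. We fix $r>r_0$ and compare
$Z_B(t)$ with $Z_L(1/t)$ for complex $t$ near $1/r$.

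We start with the main case, $r_0<r<1$. Choose $1<b<k_1<k_2$ with $r_0<x_{k_1}<r<x_{k_2}$. On
$|y|<k_1$ we take
\[
 \varphi(z)=\max_{k_1\le k\le k_2}[-s_k(z)],\qquad\Psi(z)=-\tfrac12tz^2-\tfrac12r,\qquad
 g=e^{N\Psi}=e^{-Nr/2}g_t .
\]
The function $\varphi$ is subharmonic. Equations (\ref{decay})--(\ref{k2}) and (\ref{upper}), and the
fact that $kq(u/k)$ increases with $k$, give
\begin{align}
 \varphi(x+iy)&\le\varphi(iy)-\kappa d(x),\qquad\varphi(x)+y|x|\le\varphi(iy)&&(0\le y\le b),\label{p1}\\
 \varphi(iy)&=-s_{k_1}(iy)\le-\tfrac12\gamma(1-y^2)&&(0\le y\le1),\label{p2}\\
 I(x)&\le\max_{0\le y\le1}[xy-\varphi(iy)]\le-\varphi(x)&&(x\ge0).\label{p3}
\end{align}
In the last line, the maximum equals $s_{k_1}(x)$ for $x\le x_{k_1}$ and equals $x$ otherwise.

For $z=x+iy$ near $r$, choose $k$ with $x_k=x$. Then
$\varphi(z)\ge-x+\frac12s_k''(x)y^2+O(y^4)$. At $t=1/r$, Eq.~(\ref{k3}) therefore yields
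\[
 \varphi-\re\Psi\ \ge\ \frac{(x-r)^2}{2r}+\frac12\Big(s_k''(x)-\frac1r\Big)y^2+O(y^4)\ \ge\
 \kappa|z-r|^2 .
\]
Let $\chi$ equal $1$ near $\pm r$ and be supported in two small discs about these points, inside
$|x|>x_{k_1}$. Then (\ref{cond}) holds for all $t$ in a small disc about $1/r$, and we obtain $h$ as
in (\ref{approx}). It is admissible by (\ref{p1}). All estimates below are uniform in $t$, after
shrinking this disc and $\delta$.

On the support of $\chi$ we have $\re\Psi\le\varphi(iy)-\delta$, by (\ref{p1}). Hence
$|h(x+iy)|\le Ce^{N[\varphi(iy)-\delta]-|x|}$ on the whole strip $|y|\le b$. It follows that
$\|h\|_L\le Ce^{-N\delta}$ and, by a shift of contour, that
\[
 |\hat h(\xi)|\le C\sqrt N\exp\Big(-N\delta-N\max_{0\le y\le b}[y|\xi|-\varphi(iy)]\Big).
\]
With (\ref{light}), (\ref{heavy}) and (\ref{p3}), this gives
\begin{equation}\label{e1}
 \int|h|\,d\mu_L+\int|\hat h|\,d\mu_H=O(e^{-N\delta}).
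\end{equation}

Next we estimate $g-h=(1-\chi)g+(\chi g-h)$. For $t=1/r$, real $x$ and $0\le y\le1$,
\[
 \Psi(x)+y|x|+\tfrac12\gamma(1-y^2)=-\frac{(|x|-ry)^2}{2r}-\tfrac12(r-\gamma)(1-y^2).
\]
Since $r>\gamma$, the right side vanishes only at $|x|=r$, $y=1$. For real $x$ in the support of
$1-\chi$, and $t$ near $1/r$, we thus have
\begin{equation}\label{off}
 \re\Psi(x)+y|x|\le-\tfrac12\gamma(1-y^2)-\delta(1+x^2)\qquad(0\le y\le1).
\end{equation}
We bound $\chi g-h$ by (\ref{approx}), (\ref{p1}) and (\ref{p2}), using (\ref{p1}) at $y=b$ for large
$|x|$. A displacement by $iv$ with $|v|\le1/N$ changes these bounds by a factor of at most
$e^{C(1+|x|)}$. Consequently
\[
 |(g-h)(x+iv)|\,e^{Ny|x|}\le Ce^{-N\gamma(1-y^2)/2-N\delta-|x|}\qquad(0\le y\le1,\ |v|\le1/N).
\]
The case $v=0$ bounds $\hat g-\hat h$ on the imaginary segment. The case $y=0$, $v=\pm1/N$ bounds it
on the real axis. So $\|\hat g-\hat h\|_L\le C\sqrt Ne^{-N\delta}$, and (\ref{gauss}) and
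(\ref{light}) give
\begin{equation}\label{e2}
 \int\hat h\,d\mu_L=e^{-Nr/2}\theta(t)Z_L(1/t)+O(e^{-N\delta}).
\end{equation}

Finally, $\int(h-\chi g)\,d\mu_H=O(e^{-N\delta})$ by (\ref{approx}), (\ref{heavy}) and (\ref{p3}). The
heavy states with $E\le E_0$ number at most $e^{Nr_0+o(N)}$, by (\ref{upper}). Each has $O(\sqrt N)$
points in the support of $\chi$, where $|g|\le e^{-N(r_0+\delta)}$, so their contribution to
$\int\chi g\,d\mu_H$ is exponentially small. The states with $E>E_0$ have all their points in
$x>r_0$, where $I(x)\le x$. For them, Eq.~(\ref{off}) at $y=1$ allows us to replace $\chi g$ by $g$.
Hence
\begin{equation}\label{e3}
 \int h\,d\mu_H=e^{-Nr/2}\theta(t)Z_B(t)+O(e^{-N\delta}).
\end{equation}
We insert (\ref{e1}), (\ref{e2}) and (\ref{e3}) in the sum rule (\ref{sum}) and divide by $\theta(t)$,
which does not vanish near $1/r$. The result is
\begin{equation}\label{diff}
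 Z_B(t)-Z_L(1/t)=O(e^{Nr/2-N\delta}).
\end{equation}

The case $r>1$ needs only the HKS estimate. By (\ref{mod}), the left side of (\ref{diff}) equals
$Z_H(1/t)-\int_{E\le E_0}e^{-2\pi tE}d\rho$. Its modulus is at most $2Z(1)e^{N(1-\re t)/2}$. Then
(\ref{diff}) follows from (\ref{z1}) and $1-1/2r<r/2$.

For $r=1$, fix $k$ with $x_k>r_0$. For $x\le r_0$, Eqs.~(\ref{upper}) and (\ref{k3}) give
$I(x)-x^2/2\le x_k-x_k^2/2<1/2$. So $Z_H-Z_B=O(e^{N/2-N\delta})$ near $t=1$. Also, by (\ref{heavy}),
the function $\mathcal R(t)=Z_H(t)-Z_L(1/t)$ obeys $|\mathcal R(t)|\le e^{N/(2\re t)+o(N)}$ there.
Equation (\ref{mod}) says that $\mathcal R(t)=\mathcal R(1/t)$. With $t=e^v$, we get
\[
 N^{-1}\ln|\mathcal R|\le\tfrac12-\tfrac12|\re v|+O(|v|^2)+o(1).
\]
The mean of the right side over a small circle about $v=0$ is strictly less than $1/2$. Since
$\ln|\mathcal R|$ is subharmonic, the Poisson integral gives (\ref{diff}) near the center.

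This proves our main formula. \emph{Under (\ref{mod}) and (\ref{sparse}), for every $r>r_0$ there are
a $\delta>0$ and a complex disc about $t=1/r$, both independent of $N$, on which}
\begin{equation}\label{main}
 Z_B(t)=e^{N/2t}\Big[Y(1/t)+O(e^{-N\delta})\Big].
\end{equation}
In particular, $\ln Z_B(t)=N/2t+o(N)$ for $0<t<1/r_0$. By the exponential Chebyshev inequality, the
Boltzmann weight in $Z_B(t)$ concentrates at the radius $1/t$. Taking $1/t$ just below $r$ bounds
$\mathcal N(r)$ from below, and (\ref{upper}) bounds it from above. We obtain the area law,
\begin{equation}\label{area}
 \ln\mathcal N(r)=S_0+o(N)\qquad(r>r_0).
\end{equation}

\subsection{The corrected entropy}

For an expansion in $1/S_0$ with bounded coefficients, we assume in this subsection, and in sections
V and VI, that $Y(\gamma)$ stays bounded. Then $Y$ and its derivatives are bounded near any
$r>\gamma$, and $Y(r)\ge1$.

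A discrete spectrum has a density only after smoothing. Following Ref.~\cite{mz}, we use windows
$w(u)=\int\tilde w(y)e^{-2\pi iyu}dy$, with $\tilde w$ smooth and compactly supported. We take the
support so small that $t=1/r+iy$ stays in the disc of (\ref{main}). At $E=cr^2/12$, define
\begin{equation}\label{window}
 \rho_w(E)=\int_{E'>E_0}w(E'-E)\,e^{-2\pi(E'-E)/r}d\rho(E')=\int\tilde w(y)\,e^{2\pi tE}Z_B(t)\,dy .
\end{equation}
Suppose first that $\tilde w=1$ for $|y|\le y_1$. By (\ref{main}), we may replace $Z_B(t)$ by
$Z_L(1/t)$ with an error $O(e^{S_0-N\delta})$. We then drop $|y|>y_1$, and close the contour to the
left along the circle $|t|=|1/r+iy_1|$. On the dropped and added pieces, $\re t\le1/r$ and
$\re(1/t)\le r'$ for some $r'\in(\gamma,r)$. There $|Z_L(1/t)|\le CZ_L(r')$, so these pieces are also
$O(e^{S_0-N\delta})$. Deforming the closed contour to $t=e^{i\vartheta}/r$, we find
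\begin{equation}\label{dens}
 \rho_w(E)=\rho_{\rm BTZ}(E)+O(e^{S_0-N\delta}),\qquad
 \rho_{\rm BTZ}(E)=\frac1r\int_{-\pi}^{\pi}e^{S_0\cos\vartheta+i\vartheta}\,Y(re^{-i\vartheta})\,d\vartheta .
\end{equation}
The main term is independent of the window. The vacuum contributes the Bessel function
$(2\pi/r)I_1(S_0)$ to it.

Laplace's method expands (\ref{dens}) to any order. Let $D=r\partial_r$. On
$e^{i\vartheta}Y(re^{-i\vartheta})$, the derivative $\partial_\vartheta$ acts as $i(1-D)$. For every
$r>r_0$, the entropy $S=\ln\rho_{\rm BTZ}$ is therefore
\begin{equation}\label{entropy}
 S=S_0-\frac12\ln\big(2\pi S_0\,l^2T_H^2\big)+\ln Y(r)
 +\frac1{S_0}\left[\frac18-\frac{(1-D)^2Y(r)}{2Y(r)}\right]+O(S_0^{-2}).
\end{equation}
The correction parameter of Ref.~\cite{source} is thus $\alpha=\frac12$, and the light states supply
a further term of order one.

The logarithm also appears in the count without smoothing. For a general window, Laplace's method in
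(\ref{window}) gives $\rho_w=\rho_{\rm BTZ}\,[\int w+O(1/N)]$. Let $w_0$ be the convolution of
$e^{-2\pi|u|/r}$ with the square of a real window of half the allowed bandwidth. After rescaling,
$w_0(u)\ge e^{-2\pi|u|/r}$. Then $\rho_{w_0}$ bounds the number of states in $(E_0,E]$ from above. The
window $[1-(u+A)^2/A^2]\,w_0(u+A)$ is nonpositive outside $[-2A,0]$, and has positive integral for
a large fixed $A$. It shows that $[E-2A,E]$ contains at least $\kappa\rho_{\rm BTZ}$ states. The states
below $E_0$ are negligible by (\ref{upper}), so
\begin{equation}\label{count}
 \ln\mathcal N(r)=S_0-\tfrac12\ln S_0+O(1)\qquad(r>r_0).
\end{equation}
The same holds for the shell $[E-2A,E]$. This extends the formula of Ref.~\cite{mz} from $r>1$ to
$r>r_0$.

As an example, consider pure gravity, where the only light primary is the vacuum. Every
$\gamma>0$ is allowed, so $r_0=r_*$. Up to exponentially small terms,
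\begin{equation}\label{pure}
 Y(r)=\prod_{n\ge2}(1-e^{-2\pi nr})^{-2},
\end{equation}
which is the boundary graviton factor of the BTZ saddle \cite{mw}. The spectra of Ref.~\cite{clm}
with a macroscopic gap belong to this class. Their exponential excess must therefore end at or
before $E=r_*^2c/12$.

\section{Critical horizon radius}

We now show that $r_0$ cannot be lowered. There is one obstruction for each entry in (\ref{r0}).

Let $0<r<\gamma$. Here we use the mechanism behind the enigmatic phases of Ref.~\cite{hks}. Put
$y=r/\gamma$ and $m=\lfloor e^{N\gamma(1-y^2)/2}\rfloor$, and take
\[
 Z(t)=Z_0(t)+Z_0(1/t),\qquad Z_0(t)=e^{Nt/2}+m\,e^{Ny^2t/2}.
\]
The function $e^{Ny^2/2t}$ is the Laplace transform of a unit mass at $E=0$ and the positive density
$(2\pi y/x)I_1(Nyx)$ at $E=cx^2/12$. So (\ref{mod}) holds. Moreover,
$Y(\gamma)\le2+(1+m)e^{-N\gamma/2+O(\sqrt N)}$ is bounded. However,
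\begin{equation}
 \ln\mathcal N(r)\ge N\big[\tfrac12\gamma(1-y^2)+yr\big]+o(N)=S_0+\frac{N(\gamma-r)^2}{2\gamma}+o(N).
\end{equation}

Now let $0<r<r_*$. Fix $a\in(r,r_*)$ and any $\sigma$ with $0\le\sigma<s(r)$, and put
$m=\lfloor e^{N\sigma}\rfloor$. We look for a measure on $[0,\infty)$ of the form
\[
 d\nu=m\,\delta(x-r)\,dx+[1+B(x)]\rho_0(x)\,\mathbf 1_{x\ge a}\,dx,\qquad
 \rho_0(x)=\sqrt{2N/\pi}\,\cosh Nx,\qquad|B|\le1,
\]
such that $W(t)=e^{Nt/2}+\int g_t\,d\nu$ obeys $W(1/t)=\sqrt t\,W(t)$. This means that
$f(i)+\int f\,d\nu=0$ for every $f$ in the real span of the functions $g_t-\hat g_t$, $t>0$. Each such
$f$ satisfies $f=-\hat f$, and so $f(i)=-\int_0^\infty f\rho_0$. The requirement becomes
\begin{equation}\label{hb}
 \int_a^\infty Bf\rho_0\,dx=\int_0^af\rho_0\,dx-mf(r).
\end{equation}
By the Hahn--Banach theorem, a solution with $|B|\le1$ exists if the modulus of the right side is at
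most $\int_a^\infty|f|\rho_0$ for every $f$.

To check this, normalize $\int_0^\infty|f|\rho_0=1$. The relation $f=-\hat f$ gives $|f|\le1$ on
$|y|\le1$. The function $Q(z)=\int_0^{1/N}|f(z+u)|\,du$ has a subharmonic logarithm. It is at most
$1$ in the strip, and at most $Ce^{-N|x|}$ on the real axis. Thus $\ln Q+Ns$ is subharmonic in
$\Omega$ and at most a constant on its boundary. It tends to $-\infty$ at infinity, because $f$ has
Gaussian decay. The maximum principle gives $Q\le Ce^{-Ns}$, with $C$ independent of $f$. The mean
value inequality on discs of radius $1/2N$ then yields
\[
 |f(x)|\le CNe^{-Ns(x)}\qquad(0\le x\le a).
\]
Therefore
\[
 m|f(r)|+\int_0^a|f|\rho_0\,dx\le CNe^{-N[s(r)-\sigma]}+CN^{3/2}e^{-N[s(a)-a]} .
\]
For large $N$ this is less than $\frac12$, and hence less than $\int_a^\infty|f|\rho_0$. The
positive measure $\nu$ thus exists.

We divide $W$ by the Dedekind function $\eta(it)$, which has the same transformation law:
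\[
 Z(t)=W(t)\,e^{\pi t/12}\prod_{n\ge1}(1-e^{-2\pi nt})^{-1}.
\]
This satisfies (\ref{mod}) with a positive measure and central charge $c+\frac12$. Below the
continuum, its spectrum consists of the vacuum and the $m$ chosen states, each carrying a tower of
$e^{O(\sqrt N)}$ states counted by partitions. Hence (\ref{sparse}) holds for every $\gamma\ge0$,
$Y(\gamma)$ is bounded for every $\gamma>0$, and
\begin{equation}\label{any}
 \ln\mathcal N(r)=N\sigma+O(\sqrt N).
\end{equation}
So, at a radius below $r_*$, the leading entropy can take any value in $[0,Ns(r))$. \emph{Both the
critical radius (\ref{r0}) and the bound (\ref{env}) are optimal for positive measures obeying
(\ref{mod}) and (\ref{sparse}).}

\section{Corrected thermodynamic equations of state}

We now hold the black holes with $E>E_0$ at a temperature $T=r/2\pi l$, where $r>r_0$. Let
$\ell(r)=\ln Y(r)$, and let $M=TS_0/2=r_+^2/8G_3l^2$ be the classical mass. Equation (\ref{main})
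gives $\ln Z_B=S_0/2+\ell+O(e^{-N\delta})$. It holds on a complex disc, so Cauchy's estimates allow
us to differentiate it. Each equation of state below therefore has an exponentially small error.

The Helmholtz free energy $F=-T\ln Z_B$, the internal energy $U=TD\ln Z_B$ and the canonical entropy
are
\begin{equation}\label{fu}
 F=-M-T\ell,\qquad U=M+TD\ell,\qquad S_{\rm can}=S_0+(1+D)\ell .
\end{equation}
We adopt the volume $V=\pi r_+^2$ and the pressure $P=-dF/dV$ of Ref.~\cite{source}. This gives
\begin{equation}
 P=\frac1{8\pi G_3l^2}+\frac{(1+D)\ell}{4\pi^2l^2r_+}.
\end{equation}
The enthalpy $H=U+PV$ and the Gibbs free energy $G=F+PV$ follow:
\begin{equation}
 H=2M+\frac T2(1+3D)\ell,\qquad G=\frac T2(D-1)\ell .
\end{equation}
For pure gravity, Eq.~(\ref{pure}) makes these expressions explicit. None of them contains
$\ln S_0$. The logarithm in (\ref{entropy}) measures the width of the energy distribution, and
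enters only on passing to fixed energy.

One may ask whether the same equations hold when all heavy states are included, so that $Z_H$
replaces $Z_B$. Let $\gamma\le r_*<r$. By (\ref{heavy}) and $I\le s$, the difference $Z_H-Z_B$ is
exponentially negligible if $s(x)-x^2/2r<r/2$ on $[0,r_*]$. The derivative $p(x)-x/r$ is convex and
vanishes at $x=0$, so the maximum is at an endpoint. The inequality holds at $x=r_*$. At $x=0$ it
reads
\begin{equation}\label{can}
 r>2s(0)=\frac{8K}{\pi^2}\approx0.7425 .
\end{equation}
This second threshold is also optimal. If $r<2s(0)$, we take the example (\ref{any}) at a very small
radius, with $\sigma$ close to $s(0)$. Its $m$ states alone make $Z_H(1/r)$ exponentially larger than
$e^{Nr/2}$.

\section{Stability}

Local stability is decided by the sign of the specific heat. From (\ref{fu}), the canonical specific
heat is
\begin{equation}
 C_{\rm can}=\frac{dU}{dT}=\frac{\pi r_+}{2G_3}+D(1+D)\ell+O(e^{-N\delta}).
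\end{equation}
This quantity is a variance and cannot be negative. The stronger test is microcanonical. There the
temperature is defined by $1/T=dS/dM$, with $S$ from (\ref{entropy}). That expansion can be
differentiated, since the derivatives of (\ref{dens}) are integrals of the same type. We have
$DS=S_0-\frac32+D\ell+O(S_0^{-1})$ and $D^2S=S_0+D^2\ell+O(S_0^{-1})$. Since $M\propto r^2$,
\begin{equation}
 C_{\rm mic}=\frac{dM}{dT}=\frac{(DS)^2}{2DS-D^2S}=\frac{\pi r_+}{2G_3}+D^2\ell+O(S_0^{-1}).
\end{equation}
This is positive at large $c$ for every $r>r_0$. Black holes with $r_0l<r_+<l$ are therefore locally
stable, although thermal AdS has lower free energy.

The logarithmic term cancels from $C_{\rm mic}$ at order one, and it would do so for any $\alpha$. The
negative shift in Ref.~\cite{source} arises from using the uncorrected temperature together with the
corrected entropy in the first law. It changes the sign of the specific heat only when $S_0=O(1)$,
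where neither that expansion nor ours applies. For $r<r_*$, our assumptions do not imply
stability. In the example (\ref{any}) with $\sigma=0$, the leading entropy vanishes up to the radius
$r$ and equals $S_0$ above $r_*$, so it is not a concave function of the mass.

\section{Conclusion}

We have shown that the entropy of the non-rotating BTZ black hole remains universal below the
Hawking--Page radius whenever the light spectrum is sparse with $\gamma<1$. The area law, its
corrections to all orders and the equations of state hold for $r_+/l>\max(\gamma,r_*)$, and the
specific heat is positive there. Below this radius the entropy is not determined. For
$\gamma\le r_*$, its optimal upper bound is (\ref{env}).

A bound on the gap follows as well. Suppose that a sequence of CFTs had no nonvacuum Virasoro primary
up to $\Delta=(1+r^2)c/12$, for some $r>r_*$. Then (\ref{sparse}) would hold with $\gamma=0$, and
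$\mathcal N(r)=e^{O(\sqrt c)}$ would contradict (\ref{area}). The lightest such primary therefore obeys
\[
 \limsup_{c\to\infty}\frac{\Delta_1}{c}\le\frac{1+r_*^2}{12}\approx\frac1{9.127}.
\]
This is stronger than the analytic bound $c/8.503$ of Ref.~\cite{hmr}, and agrees with the numerical
extrapolation $c/9.1$ of Ref.~\cite{aht}. A stronger conclusion, under a hypothesis on spectral
statistics, appears in Ref.~\cite{perl}. We have not been able to consult a recent preprint on the
spinless bootstrap at large central charge \cite{hex}. It may overlap with our work, and we claim no
priority for the gap constant.

Our results hold at fixed $r_+/l$ as $c\to\infty$, and count states of all spins. The examples of
section IV have a continuous spectrum at high energy, and are not claimed to be CFTs. Integer spins,
integer degeneracies or further consistency conditions might therefore lower the critical radius.
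Whether they do remains open.

\begin{thebibliography}{99}
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{haw} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{btz} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. {\bf 69}, 1849 (1992).
\bibitem{bh} J. D. Brown and M. Henneaux, Commun. Math. Phys. {\bf 104}, 207 (1986).
\bibitem{cardy} J. L. Cardy, Nucl. Phys. B {\bf 270}, 186 (1986).
\bibitem{strom} A. Strominger, JHEP {\bf 02}, 009 (1998).
\bibitem{carlip} S. Carlip, Class. Quantum Grav. {\bf 17}, 4175 (2000).
\bibitem{bs} D. Birmingham and S. Sen, Phys. Rev. D {\bf 63}, 047501 (2001).
\bibitem{das} S. Das, P. Majumdar and R. K. Bhaduri, Class. Quantum Grav. {\bf 19}, 2355 (2002).
\bibitem{loran} F. Loran, M. M. Sheikh-Jabbari and M. Vincon, \emph{Beyond logarithmic corrections to
Cardy formula}, arXiv:1010.3561.
\bibitem{source} Nadeem-ul-islam, P. A. Ganai and S. Upadhyay, \emph{Thermal fluctuations to
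thermodynamics of non-rotating BTZ black hole}, arXiv preprint (November 2018).
\bibitem{hp} S. W. Hawking and D. N. Page, Commun. Math. Phys. {\bf 87}, 577 (1983).
\bibitem{hks} T. Hartman, C. A. Keller and B. Stoica, \emph{Universal spectrum of 2d conformal field
theory in the large $c$ limit}, arXiv:1405.5137.
\bibitem{mz} B. Mukhametzhanov and A. Zhiboedov, \emph{Modular invariance, Tauberian theorems, and
microcanonical entropy}, arXiv:1904.06359.
\bibitem{ckly} S. Collier, P. Kravchuk, Y.-H. Lin and X. Yin, \emph{Bootstrapping the spectral
function: on the uniqueness of Liouville and the universality of BTZ}, arXiv:1702.00423.
\bibitem{clm} C.-M. Chang, R. Liu and W.-J. Ma, \emph{Large gaps and BTZ entropy in modular spectra
with positive integer degeneracies}, arXiv:2609.39930.
\bibitem{hmr} T. Hartman, D. Maz\'a\v{c} and L. Rastelli, \emph{Sphere packing and quantum gravity},
arXiv:1905.01319.
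\bibitem{hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd
ed. (North-Holland, 1990).
\bibitem{oai} OpenAI, work on the exponential rate of the Cohn--Elkies bound (2026). Cited from
memory; no result of it is used here.
\bibitem{mw} A. Maloney and E. Witten, \emph{Quantum gravity partition functions in three
dimensions}, arXiv:0712.0155.
\bibitem{aht} N. Afkhami-Jeddi, T. Hartman and A. Tajdini, \emph{Fast conformal bootstrap and
constraints on 3d gravity}, arXiv:1903.06272.
\bibitem{perl} E. Perlmutter, \emph{The spectral edge at large central charge and black hole
statistics}, arXiv:2610.31413.
\bibitem{hex} \emph{The spinless modular bootstrap at large central charge}, Hexagon preprint, cited
as Ref.~[30] in M. Ferragatta, F. Russo and B. C. van Rees, arXiv:2612.22731.
\end{thebibliography}

\end{document}
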